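\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}

\title[Coarse embeddings mod powers of twists]{Rigidity of coarse embeddings between mapping class groups mod powers of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangioni and Sisto proved that mapping class groups of spheres with at least seven punctures remain quasi-isometrically rigid after killing suitable large powers of all Dehn twists. We strengthen their theorem from quasi-isometries to arbitrary coarse embeddings, and we do so for every orientable finite-type surface of complexity at least four. If one such quotient coarsely embeds in another of no greater complexity, then the surfaces and the exponents agree, and the embedding is uniformly close to a left multiplication. Consequently, any finitely generated group admitting coarse embeddings to and from such a quotient is weakly commensurable to it, and every injection of a finite-index subgroup is a conjugation.
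\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Dehn twist quotients}
Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, and let $\xi(S)=3g-3+p$ be its complexity. The $K$-th powers of all Dehn twists generate a normal subgroup $DT_K$ of the extended mapping class group, and we set
$$G(S,K)=MCG^\pm(S)/DT_K.$$
As in \cite{MS}, we call $K$ a \emph{large multiple} if it is a positive multiple of a suitable integer $K_0$ depending only on $S$. For such exponents, Dahmani \cite{Dah} determined the structure of $DT_K$. The quotient is acylindrically hyperbolic \cite{DHS}, and in fact hierarchically hyperbolic \cite{BHMS}.

Behrstock, Hagen, Martin and Sisto asked whether these quotients are quasi-isometrically rigid \cite[Question 3]{BHMS}. Mangioni and Sisto \cite{MS} showed that they are when $g=0$ and $p\ge7$, and asked about positive genus. Later work treats random quotients \cite{Man}, the automorphisms of $G(S_{0,5},K)$ \cite{MS2}, and the relation with power quotients of surface groups \cite{CSW}.

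\subsubsection*{Rigidity results}
A map $f$ between finitely generated groups is a \emph{coarse embedding} if there are \emph{control functions} $\rho_\pm$, tending to infinity, with
$$\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y)).$$
No surjectivity is required, and the distortion can be arbitrary. Our main result determines all such maps between Dehn twist quotients when the complexity does not increase.

\begin{thmintro}[Rigidity of coarse embeddings]\label{main}
Let $\xi(S)\ge4$ and $1\le\xi(S')\le\xi(S)$, and let $K,K'$ be large multiples for $S,S'$. Suppose that $f\colon G(S,K)\to G(S',K')$ is a coarse embedding. Then $S'$ is homeomorphic to $S$ and $K'=K$. After identifying the surfaces, $f$ is within distance $D$ of a unique left multiplication, where $D$ depends only on $S$, $K$ and the control functions.
\end{thmintro}

The bound on $\xi(S')$ is sharp, since stabilisers of curves give coarse embeddings that raise the complexity by one. For mapping class groups themselves, the analogous statement about quasi-isometric embeddings is due to Bowditch \cite{BowM}.

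Theorem \ref{main} includes the quasi-isometric classification of the groups $G(S,K)$ with $\xi(S)\ge4$. It also gives quasi-isometric rigidity under a hypothesis weaker than the usual one.

\begin{thmintro}[Quasi-isometric rigidity]\label{groups}
Let $\xi(S)\ge4$, let $K$ be a large multiple, and let $G=G(S,K)$. Let $\Lambda$ be a finitely generated group such that each of $\Lambda$ and $G$ coarsely embeds in the other, for instance a group quasi-isometric to $G$. Then there is a homomorphism $\Lambda\to G$ with finite kernel and finite-index image.
\end{thmintro}

On the algebraic side, we can drop the assumption in \cite[Theorem 2]{MS} that the image has finite index.

\begin{thmintro}[Algebraic rigidity]\label{alg}
Let $G$ be as in Theorem \ref{groups}. Every homomorphism with finite kernel from a finite-index subgroup of $G$ to $G$ is conjugation by a unique element of $G$. In particular, finite-index subgroups of $G$ are co-Hopfian, $G$ is its own abstract commensurator, and $\mathrm{Aut}(MCG(S)/DT_K)\cong G$.
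\end{thmintro}

\subsection{Open questions}
When $\xi(S)=1$ the quotient is a cocompact Fuchsian group up to finite index and finite kernel, and quasi-isometric rigidity is classical. This leaves five surfaces, for which we do not settle \cite[Question 3]{BHMS}.

\begin{question}
Is $G(S,K)$ quasi-isometrically rigid when $S$ is $S_{0,5}$, $S_{1,2}$, $S_{0,6}$, $S_{1,3}$ or $S_{2,0}$?
\end{question}

For these surfaces we only show that every coarse self-embedding is a quasi-isometry. We also keep the divisibility assumption on $K$, which comes from \cite{Dah,DHS,BHMS}.

\subsection{Outline of proofs}
We first show that $G(S,K)$ acts properly and cocompactly on a contractible manifold of dimension $2\xi(S)$. Contractibility comes from a computation of the homology of $DT_K$. A packing argument then turns the coarse embeddings of Theorem \ref{main} into quasi-isometries.

In genus zero, self-quasi-isometries are understood by \cite{MS}. In positive genus we follow \cite{BHS,MS} in passing to an automorphism of a graph of subsurfaces. The next step in \cite{MS} is modelled on Bowditch's work on pants graphs \cite{BowS,BowP}, and it cannot cover all our surfaces. For example, the disjointness graph of one-holed tori in $S_{2,1}$ is a forest.

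We therefore use a feature that only appears in the quotient. Pushing a puncture $K$ times around a simple loop creates a cycle of length $2K$. We show that such cycles detect the \emph{sharing pairs} of Brendle and Margalit \cite{BrM}. From sharing pairs we recover nonseparating curves, and then a mapping class.

\subsection{Outline of sections}
Section \ref{sec:tools} collects the tools, including a lifting lemma for arbitrary bounded configurations. Section \ref{sec:manifold} reduces coarse embeddings to quasi-isometries. Sections \ref{sec:extract} and \ref{sec:labels} extract combinatorial data and recover the surface. Long cycles are analysed in Section \ref{sec:cycles}, and the mapping class is built in Section \ref{sec:curves}. Section \ref{sec:proofs} proves Theorems \ref{main}--\ref{alg}.

\section{Setting and main tools}\label{sec:tools}

\subsection{Mapping classes and curves}
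We write $N=DT_K$, $G=G(S,K)$ and $\xi=\xi(S)\ge1$. A bar denotes an $N$-orbit, which we also call a projection. Throughout, $K$ is a large multiple. We enlarge $K_0$ finitely many times, so that each statement also holds on the subsurfaces of $S$. We take $3\mid K_0$, so $N$ acts trivially on homology mod $3$ and is torsion-free. The letter $C$ denotes constants depending on $S$ but \emph{not} on $K$.

Curves are essential, simple, and taken up to isotopy. Two curves \emph{cross} if their intersection number is positive, and \emph{miss} each other otherwise. A multitwist fixes no curve that crosses its support.

A \emph{domain} is a connected essential subsurface of positive complexity, whose boundary components we treat as punctures. It is \emph{terminal} if it has exactly one boundary component. The terminal domains of complexity one are the \emph{handles} (one-holed tori) and the \emph{$3$-discs} (discs with three punctures). Those of complexity two are the \emph{punctured handles} and the \emph{$4$-discs}.

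For curves $x,y$ crossing $s$, let $d_s(x,y)$ be the annular distance \cite{MM}. It satisfies the triangle inequality, and $d_s(x,y)\le i(x,y)+C$. There is a constant $B$ with the following properties \cite{Beh,MM}.
\begin{itemize}
\item If $s,t,x$ pairwise cross and $d_s(x,t)>B$, then $d_t(x,s)\le B$.
\item Given $x,y$, only finitely many $s$ satisfy $d_s(x,y)>B$.
\end{itemize}

\subsection{Complexity reduction}
A \emph{twist subgroup} is a group $H=\langle T_y^K:y\in Y\rangle$, where $Y$ is a set of curves that we always take to be $H$-invariant.

\begin{theorem}[{\cite{Dah}, \cite[Theorem 3.1]{DHS}}]\label{windmill}
A twist subgroup $H$ is the union of a transfinite increasing sequence of twist subgroups $H_\alpha$, with curves in $Y$. Here $H_0=1$, unions are taken at limit ordinals, and the following hold.
\begin{enumerate}
\item $H_{\alpha+1}$ is the amalgam of $H_\alpha$ with a family of groups $\langle T_v^K\rangle\times E_v$ over the subgroups $E_v$. Here $v\in Y$, and $E_v\le H_\alpha$ is a twist subgroup whose curves lie in $Y\setminus\{v\}$ and miss $v$.
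\item Identify the vertices of the Bass--Serre tree that come from these products with the translates of the curves $v$. If $v_2$ lies strictly between $v_1$ and $v_3$, then it crosses both, and $d_{v_2}(v_1,v_3)\ge K-C$.
\end{enumerate}
\end{theorem}

The cited theorem concerns composite rotating families. The groups $\langle T_y^K\rangle$ form such a family \cite[Proposition 5.1]{DHS}, with rotating control $K-C$ because $T_y$ has stable translation length one on the annular graph. The axioms pass to any set $Y$ as above, with the same constants.

\begin{corollary}\label{reduce}
Fix $\Theta$. For all large multiples $K$ there are functions $c$ on $N$ and $c_H$ on each twist subgroup $H$, with values in well-ordered sets, as follows.
\begin{enumerate}
\item For every $h\in N\setminus\{1\}$ and every curve $x$, there are a curve $s$ and $\gamma\in\langle T_s^K\rangle$ with $c(\gamma h)<c(h)$, such that either $s$ misses $x$ or $d_s(x,hx)>\Theta$.
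\item For every $h\in H\setminus\{1\}$ there are $s\in Y$ and $\gamma\in\langle T_s^K\rangle$ with $c_H(\gamma h)<c_H(h)$, such that either $hs=s$, or the curves $h^ks$ pairwise cross and
\begin{equation}\label{chain}
d_s(h^{-k}s,h^ls)\ge K-C\qquad\text{for all }k,l\ge1.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) is \cite[Corollary 3.6]{DHS}. For (2), let $c_H(h)=(\alpha,\ell)$, ordered lexicographically. Here $\alpha$ is least such that $h$ is conjugate in $H$ into $H_\alpha$, and $\ell$ is the least translation length of such a conjugate on the tree of $H_\alpha$. Replace $h$ by that conjugate.

If $\ell=0$, minimality of $\alpha$ lets us assume that $h\in\langle T_s^K\rangle\times E_s$. Then $hs=s$, and some $\gamma h$ lies in $E_s$. If $\ell>0$, take a curve $s$ on the axis of $h$. The group $\langle T_s^K\rangle$ is transitive on the edges at $s$, so some $\gamma$ takes the outgoing edge of the axis to the incoming one. Then $\gamma h$ has smaller translation length, and \eqref{chain} follows from Theorem \ref{windmill}(2).
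\end{proof}

\begin{lemma}\label{sweep}
Suppose that \eqref{chain} holds and that $x$ crosses every $h^ks$. Then $d_s(h^jx,h^{-1}s)$ is at most $B$ for some $j$, and greater than $B$ for some other $j$. In particular $hx\ne x$.
\end{lemma}

\begin{proof}
Put $s_k=h^ks$. If all the values exceed $B$, then $d_{s_k}(x,s_{k+1})\le B$ for all $k$. Hence $d_{s_k}(s,x)\ge K-C-B$ for all $k\ge1$. If no value exceeds $B$, then $d_{s_k}(x,s_{k-1})\le B$ for all $k$, and the same lower bound holds for all $k\le-1$. Both contradict the finiteness of large projections.
\end{proof}

\begin{lemma}\label{stab}
\begin{enumerate}
\item If $h\in N$ fixes each curve of a multicurve $\sigma$, then it preserves each component $\Sigma$ of $S\setminus\sigma$ and restricts to an element of $DT_K(\Sigma)$.
\item A multitwist in a twist subgroup $H$ has support in $Y$ and exponents divisible by $K$.
\end{enumerate}
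\end{lemma}

\begin{proof}
If $hx=x$, only the first alternative of Corollary \ref{reduce}(1) can occur. By induction on $c(h)$, the element $h$ is then a product of $K$-th powers of twists about curves missing $x$. Cutting along the curves of $\sigma$ one at a time gives (1).

For (2), apply Corollary \ref{reduce}(2) to a multitwist $h\neq1$. If $s$ crossed a curve $x$ in the support of $h$, then \eqref{chain} would hold and Lemma \ref{sweep} would give $hx\ne x$. So $\gamma h$ is again a multitwist, and we induct on $c_H(h)$.
\end{proof}

\subsection{Lifting bounded configurations}
A tuple of curves and domains is \emph{$R$-bounded} if its curves and boundary curves number at most $R$ and pairwise intersect at most $R$ times. We say \emph{bounded} when $R$ depends only on $S$. The next proof is the bending argument of \cite{DHS}, applied to general graphs instead of polygons.

\begin{lemma}[Lifting]\label{lift}
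Fix $R$. For all large multiples $K$ the following holds. Let $A_1,\dots,A_m$ be $R$-bounded tuples, with $m\le R$. Suppose that certain pairs of entries are matched, and that matched entries have the same projection. Then there are $n_1,\dots,n_m\in N$ such that matched entries of $n_1A_1,\dots,n_mA_m$ are equal.
\end{lemma}

\begin{proof}
By Lemma \ref{stab}(1) we can replace domains by their boundary curves. We impose the equalities one at a time. Let $\Delta$ be the graph of entries modulo the equalities already imposed, with edges between entries of the same tuple. Let the next pair be the vertices $u,v$, carrying curves $x$ and $hx$ with $h\in N$. If they lie in different components of $\Delta$, translate one component.

Otherwise we induct on $c(h)$, taking $s,\gamma$ from Corollary \ref{reduce}(1). If $s$ misses $x$, apply $\gamma$ to every tuple. If $d_s(x,hx)>\Theta$ and $\Theta$ is large in terms of $R$, then $u$ and $v$ lie in different components of the subgraph of vertices crossing $s$. Apply $\gamma$ to the tuples that meet the component of $v$. A vertex shared by a moved tuple and an unmoved one misses $s$, so the earlier equalities persist. In both cases $x$ is unchanged and $h$ is replaced by $\gamma h$.
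\end{proof}

Thus a graph of bounded size whose edges are projections of bounded pairs can be lifted. We may also prescribe the lift of one bounded subtuple. Applying the lemma to one or two tuples gives the following.

\begin{corollary}\label{unique}
Distinct entries of a bounded tuple have distinct projections. Two bounded tuples with the same projection differ by an element of $N$. Hence the stabiliser in $G$ of the projection of a bounded tuple is the image of its stabiliser in $MCG^\pm(S)$.
\end{corollary}

Let $U$ be a domain of complexity one. By Corollary \ref{unique} and Lemma \ref{stab}, the projections of the curves in $U$ are the vertices of the quotient $\F(\ov U)$ of the Farey graph by $DT_K(U)$. This is the $1$-skeleton of a tiling of $\mathbb H^2$ by equilateral triangles. Its valence is $K$ for a handle and $2K$ for a four-holed sphere.

\section{From coarse embeddings to quasi-isometries}\label{sec:manifold}

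A multicurve $\sigma$ with $k$ components determines a subgroup $\langle T_s^K:s\in\sigma\rangle\cong\Z^k$. We call the image of its fundamental class, defined up to sign, the \emph{torus class} of $\sigma$.

\begin{lemma}\label{homology}
Let $H$ be a twist subgroup. The torus classes of the $k$-component multicurves in $Y$, one from each $H$-orbit, form a basis of $H_k(H;\Z)$.
\end{lemma}

\begin{proof}
Multicurves in the same orbit have the same torus class up to sign. So it suffices to find a family of multicurves that meets every orbit and whose torus classes form a basis. We induct on the largest size of a multicurve in $Y$, which allows us to assume the lemma for the groups $E_v$. We then build an increasing sequence of such families for the groups $H_\alpha$, taking unions at limit ordinals.

Since $E_v$ is a retract of $\langle T_v^K\rangle\times E_v$, the Mayer--Vietoris sequence gives
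$$H_k(H_{\alpha+1})=H_k(H_\alpha)\oplus\bigoplus_v H_{k-1}(E_v).$$
We therefore extend the basis by the torus classes of the multicurves $\{v\}\cup\sigma'$, where $\sigma'$ runs over the family for $E_v$.

Let $\sigma$ be a multicurve made of curves of $H_{\alpha+1}$. The elements $T_s^K$ with $s\in\sigma$ commute and are elliptic in the tree, so they fix a common vertex. After translating $\sigma$, they lie in $H_\alpha$ or in some $\langle T_v^K\rangle\times E_v$. By Lemma \ref{stab}(2), $\sigma$ consists of curves of that twist subgroup. Hence its orbit meets our family.
\end{proof}

Let $\widehat{\mathcal T}$ be the augmented Teichm\"uller space of $S$, and put $M(S)=\widehat{\mathcal T}/N$. It covers the Deligne--Mumford compactification, regarded as an orbifold with ramification $K$ along the boundary. These orbifolds are studied in \cite{EF}.

\begin{theorem}\label{manifold}
$M=M(S)$ is a contractible manifold of dimension $2\xi$, on which $G$ acts properly and cocompactly.
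\end{theorem}

\begin{proof}
We recall the local structure of $\widehat{\mathcal T}$, see \cite{HK}. The quotient by the mapping class group is compact and Hausdorff. If $z$ is a point where $\sigma$ is pinched, then $\mathrm{Stab}(z)$ is a finite extension of the group $\Z^\sigma$ of multitwists. There is an invariant neighbourhood of $z$ that is disjoint from its other translates. Its quotient by $\Z^\sigma$ has plumbing coordinates, in which the pinched loci are coordinate hyperplanes and the twists are their meridians.

An element of $N\cap\mathrm{Stab}(z)$ fixes each curve of $\sigma$ by Corollary \ref{unique}. Its restrictions to the components of $S\setminus\sigma$ have finite order, so they are trivial by Lemma \ref{stab}(1) and torsion-freeness. Thus $N\cap\mathrm{Stab}(z)=(K\Z)^\sigma$ by Lemma \ref{stab}(2). Taking $K$-th roots of the plumbing parameters shows that $M$ is a complex manifold, and $G$ acts properly and cocompactly on it.

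The pinched locus $Z\subset M$ is a normal crossing divisor. By Corollary \ref{unique} its components are smooth, and the nonempty intersections of $k$ of them correspond to the $N$-orbits of $k$-component multicurves $\sigma$. By Lemma \ref{stab}(1), the intersection $M_\sigma$ is the product of the spaces $M(\Sigma)$ over the components of $S\setminus\sigma$, where a pair of pants contributes a point. By induction on complexity, each $M_\sigma$ is contractible.

The complement $M^\circ=M\setminus Z$ is the quotient of Teichm\"uller space by a free action of $N$, so it is a $K(N,1)$. Since $N$ is generated by meridians, $M$ is simply connected.

Consider the Mayer--Vietoris spectral sequence for the compactly supported cohomology of $Z$. By Poincar\'e duality, each $M_\sigma$ with $|\sigma|=k$ contributes one copy of $\Z$, in total degree $(2\xi-2k)+(k-1)$. The differentials raise both $k$ and the total degree, so they vanish. Thus $H_c^{2\xi-k-1}(Z)$ is the free abelian group $A_k$ on the orbits of $k$-component multicurves, for $k\ge1$. For $k\ge2$, the exact sequence of $(M,Z)$ and Poincar\'e duality give an exact sequence
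$$A_k\to H_k(M^\circ)\to H_k(M)\to A_{k-1}\to H_{k-1}(M^\circ).$$
The outer maps send generators to torus classes, by naturality under the inclusion of a coordinate polydisc. They are isomorphisms by Lemma \ref{homology}. Hence $M$ is acyclic, and therefore contractible.
\end{proof}

\begin{corollary}\label{onto}
If $1\le\xi(S')\le\xi(S)$ and $f\colon G(S,K)\to G(S',K')$ is a coarse embedding, then $\xi(S')=\xi(S)$ and $f$ is a quasi-isometry. Its constants depend only on the groups and the control functions.
\end{corollary}

\begin{proof}
This is the standard packing argument, compare \cite{KK}. Give the manifolds $M,M'$ of the two groups invariant Riemannian metrics. They have bounded geometry and are uniformly contractible. So $f$ is close to a continuous proper map $F\colon M\to M'$. Likewise, a coarse inverse of $f$ gives a continuous proper map $F'\colon P\to M$, where $P$ is the smallest subcomplex containing $F(M)$ in an invariant triangulation of $M'$.

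The composite $F'F$ is properly homotopic to the identity, so $H_c^{2\xi}(P)\ne0$. This forces $\dim M'=2\xi$. It also forces $P=M'$, because a proper closed subset of a connected orientable manifold has no compactly supported cohomology in the top degree. Hence $f$ is coarsely surjective, with a uniform constant. A coarsely surjective coarse embedding between finitely generated groups is a quasi-isometry.
\end{proof}

\section{From quasi-isometries to terminal domains}\label{sec:extract}

From now on $\xi\ge4$.

\subsection{Hierarchical background}
We use the hierarchically hyperbolic structure of \cite[Theorem 7.1 and Proposition 8.13]{BHMS}. It is built from the curve complex modulo $N$, so all of $G$ acts on it.

The indices are the projections of non-annular, possibly disconnected subsurfaces. Two indices are orthogonal or nested when they have disjoint or nested lifts, and are transverse otherwise. Disconnected subsurfaces have bounded coordinate spaces. For a domain $U$, the coordinate space $\mathcal C\ov U$ is quasi-isometric to the curve graph of $U$ modulo $DT_K(U)$. It has infinite Gromov boundary, by \cite[Theorem 2.1]{DHS} if $\xi(U)\ge2$ and by the description of $\F(\ov U)$ otherwise.

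An index $\ov V$ transverse to $\ov Y$ determines a bounded set $\rho^{\ov V}_{\ov Y}\subset\mathcal C\ov Y$, equivariantly. By partial realisation and the fact that projections are coarsely Lipschitz, we have:
\begin{itemize}
\item[($*$)] If $\ov V,\ov Z$ are transverse to $\ov Y$, then the distance between $\rho^{\ov V}_{\ov Y}$ and $\rho^{\ov Z}_{\ov Y}$ is bounded in terms of the $G$-orbit of the pair $(\ov V,\ov Z)$.
\end{itemize}

The largest number of disjoint domains in $S$ is $\nu=\lceil\xi/2\rceil$. We call a family of $\nu$ disjoint domains \emph{complete}. By Lemma \ref{lift}, pairwise orthogonal projections of domains have pairwise disjoint lifts. So the complete support sets of \cite{BHS,MS} are the projections of complete families.

A domain is \emph{admissible} if it lies in a complete family. Two distinct domains are \emph{compatible} if they lie in a common one, and we use the same word for their projections. A \emph{hinge} is a pair $(\ov U,z)$ with $U$ admissible and $z\in\partial\mathcal C\ov U$. Two hinges are adjacent if their supports are compatible. Each hinge has an associated ray, and distinct hinges have rays at infinite Hausdorff distance.

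\begin{theorem}[{\cite[Theorem 8.7 and Lemma 8.8]{MS}}]\label{hinge}
Consider hierarchically hyperbolic groups whose coordinate spaces are bounded or have at least four boundary points. A quasi-isometry $f$ between them induces an isomorphism of hinge graphs, and maps the ray of each hinge within finite Hausdorff distance of the ray of its image. If this isomorphism takes the pairs of hinges defining a standard flat to those defining another, then $f$ takes the first flat close to the second. The Hausdorff distance is bounded in terms of the quasi-isometry constants.
\end{theorem}

\subsection{Good domains}
The counting below is in the spirit of \cite[Section 6]{BowP}. Cut $S$ along the boundary curves of a family of disjoint domains. Let the pieces be $Y_j$, and let $b$ be the first Betti number of the dual graph. Then
$$\xi+1=b+\sum_j(\xi(Y_j)+1).$$
Define the \emph{defect} of the family to be $b$ plus the number of pieces of even complexity, pairs of pants included. It equals $\xi+1-2\sum_j\lceil\xi(Y_j)/2\rceil$. Hence disjoint domains of complexity at most two extend to a complete family exactly when their defect is at most one. In that case the defect is $0$ for odd $\xi$ and $1$ for even $\xi$.

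\begin{definition}
A domain is \emph{good} if it is admissible, has complexity one, and no component of its complement is an annulus or a pair of pants. Let $\ov\Gamma$ be the graph of projections of good domains, with edges given by compatibility.
\end{definition}

Handles and $3$-discs are good. The formula for the defect also gives the following.
\begin{enumerate}
\item[(D1)] If $\xi$ is odd, admissible domains are good, and disjoint good domains are compatible. Indeed, each of their boundary curves separates $S$ into two sides of odd complexity.
\item[(D2)] Domains that are compatible with $X$ and lie in different components of $S\setminus X$ are compatible with each other, since neither adds to the defect of $X$.
\item[(D3)] If $U$ is admissible but not good, then some good domain can replace it in every complete family. First enlarge $U$ to complexity two, if necessary, by adding a complementary annulus or pair of pants. All complementary components now have odd complexity. Then remove a pair of pants adjacent to the boundary.
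\end{enumerate}

A graph is a \emph{join} if its vertices split into two nonempty sets with all edges between them present.

\begin{lemma}\label{fill}
Let $X$ be a domain whose complementary components have positive complexity. Let $L$ be a set of good domains outside $X$. Assume that $L$ is invariant under twists outside $X$, that it has a member in each complementary component, and that members in different components are compatible.
\begin{enumerate}
\item If $V$ is a domain and $\ov V$ is orthogonal to every element of $\ov L$, then $\ov V$ has a lift in $X$.
\item $\ov L$ spans a join in $\ov\Gamma$ if and only if $S\setminus X$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many pairs $(X,L)$ up to homeomorphism, so the choices below are bounded. Each complementary component either belongs to $L$, or is filled by a member of $L$ and its image under a pseudo-Anosov. Prescribing these members in Lemma \ref{lift} gives (1).

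If the complement is disconnected, its components partition $\ov L$ by Corollary \ref{unique}, and we get a join. Suppose that it is connected. If it has complexity one, then $L$ has a single element. Otherwise any two members of $L$ overlap a third. The pure mapping class group of the complement is finitely generated and has finitely many orbits in $L$. So $L$ is connected by \emph{bounded} overlapping pairs. These project to non-adjacent pairs by Corollary \ref{unique}, so $\ov L$ is not a join.
\end{proof}

By (D2) and (D3), the lemma applies to a good domain $X$ and the set of good domains compatible with it.

\begin{lemma}\label{gamma}
A quasi-isometry $f\colon G(S,K)\to G(S',K')$ induces an isomorphism $\phi_f\colon\ov\Gamma\to\ov\Gamma'$. This assignment respects composition, does not change under bounded perturbations, and is the usual action for left multiplications.
\end{lemma}

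\begin{proof}
The link of a hinge depends only on its support. By Lemma \ref{fill}(1), the link of a good support is not contained in the link of any other support. By (D3), every link is contained in that of a good support. Thus the hinges with good support are those with maximal link, and two of them have the same support exactly when they have the same link. Now apply Theorem \ref{hinge}. The last assertion holds because a hinge is determined by its ray.
\end{proof}

\subsection{Terminal domains of complexity two}
Let $\I$ be the bipartite graph whose vertices are the terminal domains of complexity two and the terminal domains of complexity one that lie in one of them. Edges are given by inclusion. Let $\ov\I=\I/N$.

\begin{prop}\label{incidence}
If $\xi(S)=\xi(S')$, every isomorphism $\ov\Gamma\to\ov\Gamma'$ induces an isomorphism $\ov\I\to\ov\I'$ that preserves complexity.
\end{prop}

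\begin{proof}
We reconstruct $\ov\I$ from $\ov\Gamma$. Call distinct non-adjacent vertices $\ov U,\ov U'$ \emph{paired} in the following cases.
\begin{itemize}
\item $\xi$ is even, and their common link contains a clique $\ov Q$ with $\nu-1$ vertices. Let $\ov L$ be the union of all such cliques.
\item $\xi$ is odd, and their common link contains distinct non-adjacent vertices $\ov V,\ov V'$ and a clique $\ov Q$ with $\nu-3$ vertices adjacent to both. Let $\ov L$ be the common link.
\end{itemize}
We claim that $\ov U,\ov U'$ are paired with $\ov L$ not a join exactly when they are distinct neighbours of a vertex of complexity two in $\ov\I$.

Lift a paired configuration, and let $X$ be the domain filled by $U$ and $U'$. In the even case, the piece of $S\setminus Q$ containing $X$ cannot contain two disjoint domains. So it equals $X$, has complexity two, and is admissible. Let $L(X)$ be the set of good domains compatible with $X$.

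In the odd case, $V$ and $V'$ fill a domain $X'$ disjoint from $X$, and both $X,X'$ have complexity at least two. The pieces $Y_j$ of $S\setminus Q$ have odd complexity, with $\sum\lceil\xi(Y_j)/2\rceil=3$. So $X$ and $X'$ lie in the same piece. That piece has complexity five, and a single curve separates it into $X$ and $X'$. Let $L(X)$ be the set of good domains outside $X$.

In both cases $X$ has complexity two and $(X,L(X))$ satisfies the assumptions of Lemma \ref{fill}. Moreover $L(X)$ projects onto $\ov L$. To see this, lift a clique in the common link together with the bounded pairs $(X,U)$ and $(X,U')$. The new lifts of $\ov U,\ov U'$ are distinct domains in $X$, so they fill $X$, and the lifted clique lies outside $X$. By Lemma \ref{fill}(2), $\ov L$ fails to be a join exactly when $X$ has connected complement. All boundary curves of $X$ separate, so this means that $X$ is terminal. In that case the good domains in $X$ are its terminal subdomains of complexity one.

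Conversely, let $W$ be terminal of complexity two. If $\xi$ is even then $W$ is admissible, which provides $Q$. If $\xi$ is odd, remove from $S\setminus W$ a pair of pants adjacent to $\partial W$ that contains a puncture or cuts off a handle. The remaining pieces have odd complexity, so they can be cut along separating curves into $\nu-2$ good domains. Let $V$ be one that is adjacent to the pair of pants, and let $Q$ consist of the others. Let $V'$ be the image of $V$ under a twist about a curve that lies in the union of $V$ and the pair of pants and crosses $\partial V$ twice. This proves the claim.

Finally, Lemma \ref{fill}(1) shows that $\ov{L(W)}$ determines $\ov W$. It also shows that the neighbours of $\ov W$ in $\ov\I$ are the vertices of $\ov\Gamma$ adjacent to all of $\ov{L(W)}$.
\end{proof}

\section{Recognising handles and punctures}\label{sec:labels}

Fix a puncture $q$. A \emph{$q$-path} is a sequence of separating curves $x_j$ such that $x_{j-1}\ne x_{j+1}$, and $x_j,x_{j+1}$ cobound an annulus $A_j$ whose only puncture is $q$. These are paths in the trees of Kent, Leininger and Schleimer \cite{KLS}.

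Given $x_j$, the annulus $A_j$ is determined by its unique arc from $q$ to $x_j$. A curve $s$ in minimal position meets $A_j$ in arcs joining $x_j$ to $x_{j+1}$ and in \emph{waves}, which have both ends on the same curve and go around $q$. A wave at $x_j$ crosses a wave at $x_{j+1}$, so at most one kind occurs. Thus $i(s,x_j)<i(s,x_{j+1})$ exactly when $s$ has a wave at $x_{j+1}$. Otherwise the arc from $q$ to $x_j$ can be chosen disjoint from $s$.

\begin{lemma}\label{convex}
Along a $q$-path, $i(s,x_j)$ strictly decreases, is then constant, and then strictly increases, where any of the three parts may be absent. Moreover $i(x_0,x_j)$ strictly increases for $j\ge1$, so no $q$-path of positive length is closed.
\end{lemma}

\begin{proof}
Suppose that $i(s,x_{j-1})<i(s,x_j)$. An innermost wave shows that the component of $S\setminus(s\cup x_j)$ containing $q$ is a once-punctured bigon. It contains only one class of arcs from $q$ to $x_j$. So $i(s,x_{j+1})\le i(s,x_j)$ would give $x_{j+1}=x_{j-1}$. Applying this in both directions proves the first statement.

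The distinct pairs of pants $A_0,A_1$ both contain $q$, so $i(x_0,x_2)>0=i(x_0,x_1)$. The second statement follows from the first.
\end{proof}

The \emph{label} of a punctured handle is its puncture. A non-backtracking path of handles and punctured handles in $\I$, with all labels equal to $q$, gives a $q$-path of boundary curves.

\begin{lemma}\label{octagon}
No handle lies on an embedded hexagon in $\I$. If an embedded octagon through a handle has labels $(a,b,c,b)$, then $a=c\ne b$.
\end{lemma}

\begin{proof}
Let the handles of the octagon be $U_0,\dots,U_3$, with $U_0,U_1$ in a punctured handle $W_a$ and $U_2,U_3$ in $W_c$. After filling in $b$ we have $U_1=U_2$ and $U_3=U_0$. If $a=b$, then $U_0$ and $U_1$ become equal. If $a\ne b$, they remain distinct and fill $W_a$, which is still essential and has puncture $a$. The same applies to $c$, so $a=c$. The labels are not all equal, by Lemma \ref{convex}.

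For a hexagon, the same argument shows that any two labels agree. This again contradicts Lemma \ref{convex}.
\end{proof}

Fix $r>\xi+3$ such that every $4$-colouring of the edges of the complete bipartite graph on $r+r$ vertices has a monochromatic square. A \emph{grid} in $\I$ or $\ov\I$ is an embedded copy of this graph with each edge subdivided once, whose branch vertices have complexity two. Grids and hexagons in $\ov\I$ lift to $\I$.

\begin{prop}\label{labels}
Let $\xi(S)=\xi(S')$ and let $\phi\colon\ov\Gamma\to\ov\Gamma'$ be an isomorphism. Then $S$ and $S'$ are homeomorphic, and $\phi$ takes handles to handles. If two punctured handles have the same label and a common neighbour in $\ov\I$, then their images have the same label.
\end{prop}

\begin{proof}
Punctured handles containing a handle $U$ correspond to arcs from $\partial U$ to a puncture. Suppose that $W_q,W_{q'}$ correspond to disjoint arcs ending at different punctures. They fill a torus with three holes. Choose parallel nonseparating curves $b_0,b_1,b_2$ that separate these holes, with $b_2\subset U$, $b_1\subset W_q$ and $b_0\subset W_{q'}$. The handle $T_{b_1}^mT_{b_0}^nU$ lies in both $T_{b_0}^nW_q$ and $T_{b_1}^mW_{q'}$. Taking $0\le m,n<r$ gives a grid with $W_q,W_{q'}$ on opposite sides. It embeds in $\ov\I$ by Corollary \ref{unique}.

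If $p\ge5$, every $3$-disc lies on a bounded hexagon: take a $5$-disc with three disjoint arcs from its boundary to distinct punctures, and delete one or two of the arcs. If $p=4$, no $3$-disc lies on a grid. Otherwise, colouring $3$-discs by the puncture they omit would give a closed $q$-path.

Hence $\ov\I$ distinguishes the following cases.
\begin{itemize}
\item If $p=0$, it is empty.
\item If $p=1$, it is nonempty and has no grid or hexagon.
\item If $g=0$, it is nonempty and every vertex of complexity one lies on a hexagon.
\item If $g\ge1$ and $p\ge2$, some vertices of complexity one lie on a grid and on no hexagon. These are exactly the handles.
\end{itemize}
In the first three cases $\xi$ determines the surface. For $p=0$ the handles are the good domains with connected complement, so Lemma \ref{fill}(2) recognises them. For $p=1$ they are all the vertices of complexity one in $\ov\I$.

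Consider the last case. In a grid of handles, two branch vertices on one side have the same label, since $r$ exceeds the number of punctures. Applying Lemma \ref{octagon} twice, we see that each side has a single label and that the two labels differ. So $\phi(\ov W_q)$ and $\phi(\ov W_{q'})$ have different labels. Using a \emph{system} of $p$ disjoint arcs from $\partial U$, one to each puncture, we get $p\le p'$. By symmetry $p=p'$.

Each system now determines a bijection between the punctures of $S$ and those of $S'$. Systems that differ in one arc determine the same bijection. The mapping class group of $S\setminus U$ is transitive on systems, and it is generated by elements that change at most one arc of a given system. For generators one can take the classes supported away from the system, the half twists of consecutive punctures, and the pushes of one puncture along loops avoiding the other arcs. So the bijection does not depend on the system. Every arc belongs to a system, and the last assertion follows.
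\end{proof}

\section{Long cycles and sharing pairs}\label{sec:cycles}

Let $W$ be a domain homeomorphic to $S_{1,2}$. The handles in $W$ are the complements of the arcs joining its two holes. Two distinct handles form a \emph{sharing pair} if their arcs are disjoint. They then \emph{share} the unique curve contained in both, which is parallel to the union of the arcs. Sharing pairs are bounded. By Corollary \ref{unique}, the projection of the pair determines the projection of the shared curve.

In this section $g,p\ge1$. We show that sharing pairs in punctured handles can be read off from $\ov\I$. The first step is an estimate on how fast a $q$-path can twist.

\begin{lemma}\label{speed}
Let $x_0,\dots,x_n$ be a $q$-path whose terms all cross $s$. Suppose that the constant part of $i(s,x_j)$ has $m$ steps and value $i$. Then
$$d_s(x_0,x_n)\le\min\{2m/i,\ m/2\}+C.$$
\end{lemma}

\begin{proof}
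Use geodesic representatives for a hyperbolic metric. Fix a lift $\tilde s\subset\mathbb H^2$ and a generator $\tau$ of its stabiliser. Up to bounded error, $d_s(x,y)$ counts the $\tau$-translates of one lift of $x$ that cross one lift of $y$, where both lifts cross $\tilde s$.

\emph{The monotone parts.} Suppose that $i(s,x_0)<i(s,x_1)$. In $A_0$, the curve $s$ has a wave at $x_1$. By Lemma \ref{convex} applied to the reversed path, every $x_j$ with $j\ge2$ has a wave at $x_0$, and these waves are all parallel. So there are two lifts of $x_0$, disjoint from $\tilde s$ and on opposite sides of it, such that every such $x_j$ has a lift crossing both. Each of the two lifts cuts off a half-plane disjoint from its $\tau$-translates. Hence $d_s(x_j,x_k)\le C$ for $j,k\ge2$. The decreasing part is symmetric.

\emph{The constant part.} We may now assume that $n=m$, so that there are no waves. List the lifts of $x_j$ crossing $\tilde s$ in order as $\ell_j^k$, with $\tau\ell_j^k=\ell_j^{k+i}$. Index them so that $\ell_j^k$ and $\ell_{j+1}^k$ bound a common lift of $A_j$. Then $\ell_{j+1}^k$ lies between $\ell_j^{k-1}$ and $\ell_j^{k+1}$. So $\ell_m^0$ lies between $\ell_0^{-m}$ and $\ell_0^m$, which gives the bound $2m/i+C$. Since $i$ is even, it remains to treat $i=2$.

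In this case let $\mu_j^k(\pm)$ be the first lift of $s$ that $\ell_j^k$ meets on the side $\pm$ of $\tilde s$. On each side these lifts are linearly ordered. The curve $s$ cuts $A_j$ into two rectangles. The two crossings of $s$ with $x_j$ have opposite signs, so one rectangle is attached only to the side $+$ of $s$ and the other only to the side $-$. On the side of the rectangle without $q$ we have $\mu_{j+1}^k=\mu_j^k$ for all $k$. On the other side, $\mu_j^{k-1}\le\mu_{j+1}^k\le\mu_j^{k+1}$.

Let $m_\pm$ count the steps with $q$ on the side $\pm$. Then $\mu_m^0(\pm)$ lies between $\mu_0^{k_\pm}(\pm)$ and $\mu_0^{k_\pm+1}(\pm)$, for some $|k_\pm|\le m_\pm$. A line $\ell_0^k$ can cross $\ell_m^0$ only if $k$ lies between $k_-$ and $k_+$, up to bounded error. There are at most $(m_++m_-)/2+C=m/2+C$ such even integers $k$.
\end{proof}

\begin{theorem}\label{cycles}
Consider a cyclically non-backtracking closed path of length $0<n\le2K$ in $\ov\I$, made of handles and of punctured handles with label $q$. For each punctured handle $\ov W$ on the path, its two neighbours are the projection of a sharing pair in $W$.
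\end{theorem}

\begin{proof}
A \emph{periodic lift} is a lift of the path, with boundary curves $x_0,\dots,x_n$, together with $h\in N$ such that $hx_0=x_n$. Setting $x_{j+n}=hx_j$ gives a bi-infinite $q$-path, so $h\ne1$ by Lemma \ref{convex}.

Choose a periodic lift and a possibly empty multicurve $\sigma$ such that each curve of $\sigma$ is fixed by $h$ and crosses every $x_j$. Take $|\sigma|$ maximal. The restrictions of $h$ to the components $\Sigma$ of $S\setminus\sigma$ lie in the groups $DT_K(\Sigma)$. Keeping $\sigma$ fixed, minimise the list of their complexities from Corollary \ref{reduce}(2), in lexicographic order.

We claim that all these restrictions are trivial. If not, take a curve $s\subset\Sigma$ and an element $\gamma$ from Corollary \ref{reduce}(2).

\emph{Step 1: $s$ crosses the path and \eqref{chain} holds.} If $s$ missed some $x_j$, then $x_{j-n},\dots,x_j$ and $\gamma h$ would be a periodic lift with a smaller list. So $s$ crosses every $x_j$. Now $hs\ne s$ by maximality of $|\sigma|$. Annular distances in $\Sigma$ and in $S$ differ by a bounded amount, so \eqref{chain} holds in $S$.

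\emph{Step 2: $s$ meets almost a full period at most four times.} By Lemma \ref{sweep}, the sequence $d_s(x_j,h^{-1}s)$ takes values on both sides of $B$. Its increments are bounded, so there is an index $a$ with $B<d_s(x_a,h^{-1}s)\le B+C$. Then $d_{h^{-1}s}(x_a,s)\le B$, and applying $h$ gives $d_s(x_{a+n},hs)\le B$. Therefore
$$d_s(x_a,x_{a+n})\ge K-C.$$
Since $n\le2K$, Lemma \ref{speed} shows that the constant part of this segment has value at most $4$ and has $m\ge2K-C$ steps. Reindex so that it is $x_0,\dots,x_m$. Then
\begin{equation}\label{short}
s,\ x_m,\ x_{m+1},\ \dots,\ x_n,\ hs
\end{equation}
has at most $C$ terms, and consecutive terms intersect at most four times.

\emph{Step 3: changing the lift so that $hs=s$.} Pick $k\in N$ with $ks=hs$, and induct on $c(k)$. Apply Corollary \ref{reduce}(1) to $k$ and the curve $s$, obtaining a curve $t$ and $\delta\in\langle T_t^K\rangle$.

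If $t$ misses $s$, translate the path and $\sigma$ by $\delta$, and conjugate $h$ by $\delta$. Otherwise $d_t(s,hs)>\Theta$. Taking $\Theta$ large in terms of $C$, we see that $t$ misses $\sigma$ and misses some term $x_j$ of \eqref{short}. Apply $\delta$ to $x_j,\dots,x_n$, and replace $h$ by $\delta h$.

In both cases $k$ is replaced by $\delta k$. The intersection numbers along \eqref{short} and the defining properties of $\sigma$ are preserved, and $s$ remains disjoint from $\sigma$. We eventually reach $hs=s$. Then $i(s,x_j)$ is periodic, hence constant by Lemma \ref{convex}, and it is positive. So $s$ can be added to $\sigma$. This contradicts maximality and proves the claim.

\emph{Step 4: $h$ is a push.} By the claim, $h$ is a multitwist on $\sigma$. For each $s\in\sigma$ the sequence $i(s,x_j)$ is constant. Hence the two arcs from $q$ to $x_j$ that define $x_{j\pm1}$ lie in the component of $S\setminus(\sigma\cup x_j)$ containing $q$. They are distinct, so no $s\in\sigma$ forms a once-punctured bigon with $x_j$ around $q$. Therefore each curve of $\sigma$ still crosses $x_0$ after $q$ is filled in.

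In the filled surface $x_n=x_0$, so the image of $h$ fixes $x_0$ and must be trivial. As $h\ne1$, two curves $s_1,s_2\in\sigma$ cobound an annulus whose only puncture is $q$. The component of $S\setminus(s_1\cup s_2\cup x_j)$ containing $q$ is then a once-punctured rectangle. The two arcs join $q$ to its two sides on $x_j$, so they are disjoint. When $x_j=\partial W$, this says that the neighbouring handles form a sharing pair.
\end{proof}

\begin{corollary}\label{sharing}
Let $\phi$ be an automorphism of $\ov\Gamma$ and $W$ a punctured handle. Then $\phi$ takes projections of sharing pairs in $W$ to projections of sharing pairs in a lift of $\phi(\ov W)$.
\end{corollary}

\begin{proof}
Close up the two arcs of a sharing pair with an essential arc outside $W$. This gives a simple loop through the puncture $q$ of $W$ that meets $\partial W$ twice. Let $T_{s_1}T_{s_2}^{-1}$ be the push of $q$ along it. Moving $q$ around the loop repeatedly gives a $q$-path through the given pair, which the push translates by two steps. Its projection is non-backtracking by Corollary \ref{unique}, and closes up after $2K$ steps.

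By Proposition \ref{labels}, the image of this closed path has constant label. So Theorem \ref{cycles} applies to it.
\end{proof}

\section{From handles to curves}\label{sec:curves}

Let $g\ge1$. An automorphism $\phi$ of $\ov\Gamma$ is \emph{controlled} if $\phi$ and $\phi^{-1}$ take each $G$-orbit of finite tuples of handles into finitely many $G$-orbits. This section proves the following.

\begin{theorem}\label{comb}
Every controlled automorphism of $\ov\Gamma$ agrees on handles with an element of $G$.
\end{theorem}

A \emph{frame} is a punctured handle if $p\ge1$. If $p=0$, it is a two-holed torus with connected complement. The argument is to be read first for $p\ge1$, because the closed case uses Theorem \ref{comb} for $S_{g-1,1}$.

\subsection{Curves in one handle}

\begin{lemma}\label{local}
For every handle $U$ there is an isomorphism $\psi_U\colon\F(\ov U)\to\F(\phi\ov U)$ with the following property. If $U$ and $U'$ share $b$ in a frame, then $\phi\ov U,\phi\ov U'$ are the projection of a sharing pair whose shared curve projects to $\psi_U(\ov b)$.
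\end{lemma}

\begin{proof}
We first construct an isomorphism $\psi_U^W$ that works for one frame $W\supset U$.

Suppose that $p\ge1$. Let $\mathcal L$ be the graph of handles forming a sharing pair with $U$ in $W$, with edges given by sharing. For $V\in\mathcal L$ let $b(V)$ be the curve shared with $U$. We need two facts.

(i) \emph{Adjacent vertices of $\mathcal L$ have curves intersecting once. If $b'\subset U$ intersects $b(V)$ once, then exactly two neighbours of $V$ have curve $b'$.} Indeed, three disjoint non-isotopic arcs between the holes form a spine of the torus. The arcs of $U$ and $V$ cut the torus into an annulus, and the possible third arcs form two orbits under $T_{b(V)}$. Each orbit realises every such $b'$ once.

(ii) \emph{The vertices with a given curve $b$ form a sequence in which consecutive terms have infinitely many common neighbours.} In the four-holed sphere $W\setminus b$, arcs between the holes of $W$ correspond to slopes with even denominator. Let $U$ have slope $1/0$. Its sharing partners have slopes in $\frac12+\Z$. For $m\in\Z$, the two arcs of slope $m$ join the holes to the two sides of $b$, and they are disjoint from the arcs of slopes $1/0$ and $m\pm\frac12$. Gluing them across $b$ with arbitrary twisting gives the common neighbours.

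Distinct vertices of the Farey graph have at most two common neighbours. By (i), vertices of $\mathcal L$ with different curves thus have at most four. With (ii), this shows that having five common neighbours generates the equivalence relation of having the same curve.

The same is true modulo $N$. One implication follows by lifting the configuration of five common neighbours. For the other, Corollary \ref{unique} lets us lift two vertices with the same curve to vertices of $\mathcal L$ with the same curve, and it keeps five of the neighbours in (ii) distinct. So the projection of $\mathcal L$ determines $\F(\ov U)$ as a quotient graph. Corollary \ref{sharing} now gives $\psi_U^W$.

Suppose that $p=0$, so $g\ge3$. Choose a handle $V$ disjoint from $W$, and compose $\phi$ with an element of $G$ so that it fixes $\ov V$. Cutting off a handle does not change defects. By Lemmas \ref{stab} and \ref{lift}, the link of $\ov V$ is therefore the graph $\ov\Gamma$ of $S_{g-1,1}$. The restriction of $\phi$ to it is controlled, as one sees by adding $\ov V$ to tuples. Theorem \ref{comb} for $S_{g-1,1}$ shows that it is induced on handles by a homeomorphism, which gives $\psi_U^W$.

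Finally, let $W_1,W_2$ be frames containing $U$, and let $U_i\subset W_i$ share the same curve $b$ with $U$. For $h$ supported on $U$, the triples $(\ov U,h\ov U_1,h\ov U_2)$ lie in one orbit. Their images lie in finitely many orbits. So the distance in $\F(\phi\ov U)$ between $\psi_U^{W_1}(h\ov b)$ and $\psi_U^{W_2}(h\ov b)$ is bounded independently of $h$. Both maps are isometries of $\mathbb H^2$, so they coincide.
\end{proof}

\begin{lemma}\label{global}
For a nonseparating curve $a$, the orbit $\psi_U(\ov a)$ does not depend on the handle $U\supset a$.
\end{lemma}

\begin{proof}
Call two handles containing $a$ equivalent if they are joined by a sequence of pairs sharing $a$ in frames. By Lemma \ref{local}, equivalent handles give the same value.

Handles containing $a$ correspond to arcs in $S\setminus a$ joining the two sides of $a$. If $p=0$, the group pushing one side acts transitively on these arcs. It is generated by pushes along nonseparating simple loops disjoint from a given arc, and each such push produces a sharing pair in a frame. So all the handles are equivalent.

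Let $p\ge1$. Now there may be several classes. However, the group pushing a puncture in $S\setminus a$ preserves the class of every handle $U$. Indeed, it is generated by pushes outside $U$ and one push parallel to $a$ in a frame containing $U$.

Fix $U,U'\supset a$ and put $\ov{b'}=\psi_{U'}(\ov a)$. Lift $(\phi\ov U,\psi_U(\ov a))$ to a handle $V$ and a curve $b\subset V$. Let $W'\supset V$ be any frame, and let $W\supset U$ be a lift of $\phi^{-1}(\ov{W'})$.

Let $\Pi$ be the group pushing the puncture of $W$ in $W\setminus a$. In terms of slopes, $\Pi$ acts as the level two congruence subgroup, so it is transitive on the handles of $W$ containing $a$. These handles are connected by pairs sharing $a$, and likewise for $W'$ and $b$. Applying Lemma \ref{local} to $\phi^{\pm1}$, we see that the $\phi(h\ov U)$ with $h\in\Pi$ are exactly the projections of the handles of $W'$ containing $b$.

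Choose $U''$ sharing $a$ with $U'$ in a frame. As $\Pi$ preserves the class of $U'$, the handles $\phi(h\ov{U'})$ and $\phi(h\ov{U''})$ share $\ov{b'}$ for all $h\in\Pi$. Since $\phi$ is controlled, the pairs $(\phi(h\ov U),\ov{b'})$ lie in finitely many $G$-orbits.

Put $Y=W'\setminus b$. Each $\phi(h\ov U)$ is transverse to $\ov Y$, by Corollary \ref{unique}. The sets $\rho^{\phi(h\ov U)}_{\ov Y}$ are permuted by the pure mapping class group of $Y$, so their union is unbounded. By ($*$), the index $\ov{S\setminus b'}$ cannot be transverse to $\ov Y$. Hence $\ov{b'}$ has a lift disjoint from $Y$.

This holds for every frame $W'\supset V$. Choose a bounded family of such frames for which $b$ is the only curve disjoint from all the domains $W'\setminus b$. Prescribing this family in Lemma \ref{lift} gives $\ov{b'}=\ov b$.
\end{proof}

\subsection{The mapping class}

\begin{proof}[Proof of Theorem \ref{comb}]
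The maps $\psi_U$ combine to a permutation $\psi$ of the projections of nonseparating curves, whose inverse comes from $\phi^{-1}$. Note that $T_{\ov a}\in G$ is well defined. Since $\psi_U$ is an isomorphism of tilings, there is a sign $\epsilon(U)$ such that
\begin{equation}\label{twist}
\psi(T_{\ov a}^n\ov b)=T_{\psi\ov a}^{\epsilon(U)n}\psi(\ov b)\qquad\text{for }a,b\subset U\text{ with }i(a,b)=1.
\end{equation}

\emph{Disjointness.} Let $a,b$ be distinct disjoint nonseparating curves, and choose a curve $e$ meeting each once. Then $T_a^3e$ meets $b$ once. By \eqref{twist} and Lemma \ref{lift}, the images of $\ov a,\ov b,\ov e$ have lifts $a',b',e'$ such that $e'$ meets $a'$ and $b'$ once, and one of the curves $T_{a'}^{\pm3}e'$ meets $b'$ once. The inequality \cite[Proposition 3.4]{FM}
$$\bigl|\,i(T_{a'}^ne',b')-|n|\,i(a',e')\,i(a',b')\bigr|\le i(e',b')$$
gives $i(a',b')=0$.

\emph{Signs.} The curves $T_ae=T_e^{-1}a$ and $T_be=T_e^{-1}b$ are disjoint, whereas $T_{a'}^{\pm1}e'$ and $T_{b'}^{\mp1}e'$ intersect twice. By Corollary \ref{unique}, the handles spanned by $a,e$ and by $b,e$ have the same sign.

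The pure mapping class group $P$ is generated by twists about a tuple $A=(a_1,\dots,a_m)$ of nonseparating curves that pairwise meet at most once and whose intersection graph is a tree, see \cite[Section 4.4]{FM} and \cite{Ger}. For each $h\in P$, all handles spanned by edges of $hA$ have the same sign. The tuples $hA$ and $hT_{a_j}A$ span a common handle, so $\epsilon$ is constant. Composing with an orientation-reversing class, we may assume that $\epsilon=1$.

\emph{An endomorphism.} Lift $\psi(\ov A)$ to a tuple $A'=(a_j')$ with the same intersection numbers. After composing with an element of $G$, we may assume that $A'$ belongs to a finite list independent of $K$. For a word $w$ in the $T_{a_j}$, let $w'$ be the same word in the $T_{a_j'}$. Then
\begin{equation}\label{words}
\psi(w\ov a_j)=w'\ov{a_j'}\qquad\text{for all }j.
\end{equation}
This follows by induction on the length of $w$, using $wT_{a_k}^{\pm1}a_j=T_{wa_k}^{\pm1}wa_j$ together with \eqref{twist} and the preservation of disjointness.

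Fix a finite presentation of $P$ on these generators. If $w$ is a relator, then \eqref{words} shows that $w'$ fixes the projection of every nonseparating curve. But $w'$ belongs to a finite set independent of $K$, and each nontrivial member of this set moves some nonseparating curve. By Corollary \ref{unique}, $w'=1$. So $T_{a_j}\mapsto T_{a_j'}$ defines an endomorphism $\theta$ of $P$.

In the same way, $\psi^{-1}$ gives an endomorphism $\theta'$ sending the generators to twists about a bounded tuple. Each $a_j'$ is the image of $a_1$ under a word of bounded length. So $\theta'\theta(T_{a_j})=T_{e_j}$ for a bounded tuple $(e_j)$, which projects to $\ov A$ by \eqref{words}. By Corollary \ref{unique}, $\theta'\theta$ is conjugation by an element of $N$. Hence $\theta$ is injective.

For $\xi\ge4$, every injection of a finite-index subgroup of $MCG^\pm(S)$ into $MCG^\pm(S)$ is a conjugation \cite{BeM,Sha}. So $\theta$ is conjugation by some $h$, and $ha_j=a_j'$. By \eqref{words}, $h$ induces $\psi$. The projection of a handle is determined by those of two curves in it that meet once, so $h$ induces $\phi$ on handles.
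\end{proof}

\section{Coarse and algebraic rigidity}\label{sec:proofs}

Consider the handles if $g\ge1$, and the $3$-discs if $g=0$. Their boundaries fill $S$, and $MCG^\pm(S)$ has no nontrivial finite normal subgroup \cite[Lemma 10.7]{MS}. So some finite tuple $A$ of them has trivial stabiliser. By Corollary \ref{unique}, $\ov A$ has trivial stabiliser in $G$. By Lemma \ref{gamma}, distinct left multiplications are therefore at infinite distance.

\begin{theorem}\label{self}
Every self-quasi-isometry $f$ of $G$ is within distance $D$ of a unique left multiplication, where $D$ depends only on $G$ and the quasi-isometry constants.
\end{theorem}

\begin{proof}
For $g=0$, existence is \cite[Theorem 9.20]{MS}. Let $g\ge1$. In this proof, uniform means depending only on $G$ and the constants of $f$. Fix a handle $U_0$, and for each handle $U$ consider the coset
$$P_{\ov U}=\{x\in G: x\ov U_0=\ov U\}.$$

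Take a complete family of good domains containing $U$. The mapping classes supported on its members fix $U$ and act coboundedly on the product of their coordinate spaces. Hence they act coboundedly on the standard product region. There are finitely many orbits of such families, so this region lies uniformly close to $P_{\ov U}$.

By translating a fixed standard flat, we see that each $x\in P_{\ov U}$ is uniformly close to a standard flat supported on such a family. Let $\phi=\phi_f$. Theorem \ref{hinge} and Proposition \ref{labels} then show that $f(P_{\ov U})$ lies in a uniform neighbourhood of $P_{\phi\ov U}$. The same holds for a quasi-inverse of $f$.

For tuples of handles in a fixed $G$-orbit, the corresponding cosets all meet some ball of a fixed radius. The same is then true of the image tuples. Each ball meets only finitely many of the cosets, so $\phi$ is controlled. By Theorem \ref{comb}, after composing $f$ with a left multiplication we may assume that $\phi$ fixes every handle.

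Any $x\in G$ is uniformly close to $P_{x\ov U}$ for all $U\in A$, and hence so is $f(x)$. Thus $x^{-1}f(x)$ is uniformly close to $P_{\ov U}$ for all $U\in A$. Two elements at the same offsets from these cosets differ by an element of the stabiliser of $\ov A$, which is trivial. So $x^{-1}f(x)$ lies in a finite set depending only on the constants of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{onto}, $f$ is a quasi-isometry with controlled constants, and $\xi(S)=\xi(S')$. By Lemma \ref{gamma} and Proposition \ref{labels}, we may identify $S'$ with $S$. In view of Theorem \ref{self}, it remains to prove that $K=K'$.

By Theorem \ref{self}, conjugation by $f$ gives an isomorphism $G(S,K)\to G(S,K')$. By Lemma \ref{gamma}, $\phi_f$ is equivariant for it. Let $U$ be a handle, or a $3$-disc if $g=0$. Then $\phi_f(\ov U)$ has the same type. So the pointwise stabilisers $J$ and $J'$ of the stars of these two vertices are isomorphic.

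The group $J$ acts on the tiling $\F(\ov U)$. It contains the image of every mapping class supported on $U$, so it induces all orientation-preserving symmetries of the tiling. The kernel fixes the projection of a bounded filling tuple, so it is finite by Corollary \ref{unique}. Thus the quotient of $J$ by its maximal finite normal subgroup is a triangle group, with or without reflections. The largest order of a torsion element in that quotient is $K$ for a handle and $2K$ for a $3$-disc. The same holds for $J'$ and $K'$, so $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
The composite $G\to\Lambda\to G$ is coarsely surjective by Corollary \ref{onto}. So $\Lambda\to G$ is a quasi-isometry, and it conjugates the left action of $\Lambda$ to a proper cobounded quasi-action on $G$. By Theorem \ref{self}, each element of $\Lambda$ acts uniformly close to a unique element of $G$. Uniqueness makes this assignment a homomorphism. Properness makes its kernel finite, and coboundedness makes its image have finite index.
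\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Let $H\le G$ have finite index, and let $\Phi\colon H\to G$ have finite kernel. Then $\Phi$ is a coarse embedding. By Theorem \ref{main} it is at finite distance from left multiplication by a unique $x\in G$, and hence from conjugation by $x$. For $h\in H$, the identity $\Phi(hy)=\Phi(h)\Phi(y)$ shows that the left multiplications by $xh$ and by $\Phi(h)x$ are at finite distance. Thus $\Phi(h)=xhx^{-1}$. The remaining assertions follow at once.
\end{proof}

\end{document}
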